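\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Main Theorem (informal)}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\opt}{\mathit{Opt}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\rob}{\operatorname{rob}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\score}{\operatorname{score}}

\title{Incentive-Compatible Kidney Exchange with Long Chains\\ and Near-Optimal Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kidney exchange covers the nodes of a directed graph by short cycles and by a chain of arbitrary length that starts at an altruistic donor. The nodes belong to hospitals, which can hide some of them, divert the chain, and match whatever is left internally. Two semi-random models have been proposed to escape the resulting impossibilities. One assigns the nodes of a worst-case graph to hospitals at random, and the other adds a few random edges. In each model, optimal welfare remains incompatible even with individual rationality.

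We show that the conflict disappears when the two kinds of randomness are combined and every hospital is a small part of the market. On every base graph with $n$ nodes, our mechanism matches all but $\varepsilon n$ of the unrestricted optimum, and no hospital can gain more than an $\varepsilon$ fraction of its size by manipulating, either when reporting or at matching time. The mechanism uses no money and no prior, and it does not know the sizes of the hospitals. It is a points system: we prove that every base graph has prices supporting a near-optimal matching, that these prices have a short description, and that they can be chosen so that no hospital can steer the choice in its favor.
\end{abstract}

\section{Introduction}
A patient who needs a kidney often has a willing donor who is medically incompatible. Kidney exchange pools such patient--donor pairs in a \emph{compatibility graph}, in which an edge means that one pair's donor can give to another pair's patient. Transplants are arranged along short cycles and along chains started by \emph{altruists}, who give without receiving. The surgeries in a chain need not be simultaneous, so chains can be very long.

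The pairs are enrolled by hospitals, and a hospital can often help its own patients by keeping its easy-to-match pairs off the platform~\cite{AR14}. Agarwal et al.~\cite{AAA+19} find that most exchange transplants in their data are arranged by hospitals rather than by national platforms, and they estimate that remedying the failures of this market would add 30 to 63 percent more transplants. This motivates a basic question: can a platform achieve nearly optimal welfare while giving hospitals no reason to hold anything back?

In the worst case it cannot, even with only 2-cycles~\cite{AFKP15}. Positive answers are known for particular dense random graphs built from blood types~\cite{AR14,TP15}. Two papers keep the graph adversarial and add a limited amount of randomness. Blum et al.~\cite{BCH+17} assign each node to a random hospital. For short cycles, they obtain near-optimal welfare with individual rationality. They describe stronger guarantees against hiding as a central open problem, and they show that long chains defeat even individual rationality. Blum and G\"olz~\cite{BG21} instead add sparse random edges. They obtain a strong incentive property for long chains, but they prove that it rules out optimal welfare. Their benchmark only counts chains that stay inside each hospital for long stretches on average.

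In this paper, we show that the two assumptions together suffice for full efficiency and incentive compatibility, up to arbitrarily small errors, in any market of small hospitals.

\subsection{Our Techniques and Results}
Random ownership does not by itself make a maximum matching safe. Suppose that a quarter of the nodes are \emph{hubs}, the others are \emph{leaves}, and every hub forms a 2-cycle with every leaf. A uniformly random maximum matching serves half of each hospital's nodes. A small hospital that hides its hubs still gets a third of its leaves matched. It can then use its hubs on its remaining leaves, and so serves three quarters of its nodes. Counting reported nodes does not expose this, because the platform does not know how large the hospital is.

In this example, the remedy is a points system. Each matched hub earns its hospital two points, each transplant costs one point, and no hospital may run a deficit. Hiding a hub then forfeits as much as the hub yields internally. To make this work on every graph, we overcome three obstacles.
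\begin{description}
\item[Prices might not exist.] Cycle packing has an integrality gap, so dual prices need not support an optimal matching. We show that it suffices to price only those exchanges that a small random sample is likely to contain, and that for these the gap vanishes. Random edges allow us to treat the chain as a union of pieces of bounded size.
\item[Hidden nodes need prices.] The incentive argument compares the points a hospital forfeits with what its hidden nodes can achieve. It therefore needs prices for nodes that the mechanism never sees. We prove that supporting prices can be reconstructed locally from labels on a small random set of nodes.
\item[Prices can be steered.] A graph can have exponentially many near-optimal matchings, which call for different prices. By hiding nodes, a hospital might select prices that happen to favor it. Because the labels are short, we can select them with so much noise that this is very unlikely to be possible.
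\end{description}

\begin{informal}
Fix a cap on cycle length and constants $\varepsilon,\gamma>0$. Add about $2\gamma n$ random edges to any base graph with $n$ nodes, half of them leaving the altruist, and assign the nodes randomly to hospitals with unknown, sufficiently small market shares. There is a mechanism that, with probability $1-\varepsilon$, comes within $\varepsilon n$ of the best combination of cycles and a chain in the base graph, and under which no hospital can gain more than an $\varepsilon$ fraction of its size by hiding nodes or edges, diverting the chain, and matching internally.
\end{informal}

The formal statement is Theorem~\ref{thm:main}. Our welfare guarantee is much stronger than that of Blum and G\"olz, but our assumptions are stronger too, so their theorem is not a special case of ours. In particular, we need random ownership, small shares, and more random edges. Section~\ref{sec:lower} shows that neither kind of randomness can be dropped. Section~\ref{sec:simple} analyzes the points system for given prices, and Section~\ref{sec:main} shows how to choose the prices. Section~\ref{sec:alternatives} considers variants of the model, and Section~\ref{sec:discussion} describes the limitations of the result.

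\subsection{Related Work}
For worst-case graphs and 2-cycles, Ashlagi et al.~\cite{AFKP15} give a strategyproof 2-approximation, and no randomized strategyproof mechanism has a ratio below $5/4$~\cite{CFP15}. The equilibrium results of Ashlagi and Roth~\cite{AR14} and Toulis and Parkes~\cite{TP15} rely on the predictable structure of optimal matchings in the blood-type model. Cs\'aji and Nguyen~\cite{CN26} use additional altruists to obtain core stability, which concerns leaving the exchange rather than misreporting to it. We know of no earlier mechanism that is near-optimal and discourages hiding on arbitrary base graphs with longer cycles and unbounded chains.

We take random ownership from Blum et al.~\cite{BCH+17}. We take sparse random edges, the stitching of paths, and matching-time manipulation from Blum and G\"olz~\cite{BG21}. Rewarding hospitals with points is an established proposal: Agarwal et al.~\cite{AAA+19} derive optimal rewards from the marginal products of a platform's production function. Our contribution is to show that suitable points exist on every base graph and can be computed safely from the reports themselves.

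Several tools come from other areas. Setting aside a random group of agents to determine prices is standard in prior-free auctions~\cite{BBHM08}. Our noisy selection is a variant of the exponential mechanism~\cite{MT07}, and its analysis follows the principle that private selection prevents overfitting~\cite{DFH+15}. Privacy has also been studied in barter exchange~\cite{KMRR14}. We control sensitivity by a Lipschitz envelope, as in node-private graph analysis~\cite{KNRS13}. The compression of prices is inspired by the fingerprints of the hypergraph container method~\cite{BMS15,ST15}, although we use no container theorem. Finally, we round fractional packings with a theorem of Kahn~\cite{Kahn96}.

\section{Model}
\label{sec:model}
Fix an integer $L\ge1$ and a constant $\gamma\in(0,1)$. An adversary chooses a loopless directed \emph{base graph} on a set $V$ of $n$ nodes and one altruist $\alpha\notin V$. The compatibility graph $G$ adds \emph{random edges} independently: each edge $(u,v)$ between distinct nodes of $V$ with probability $\gamma/n$, and each edge $(\alpha,v)$ with probability $\gamma$. Thus, the altruist is compatible with a small constant fraction of the patients.

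Independently of the edges, each node of $V$ is assigned independently to hospital $i$ with probability $p_i$, where $\sum_i p_i=1$. Let $V_i$ be the set of $i$'s nodes. The shares are \emph{$\delta$-small} if $(\log n)^2/n\le p_i\le\delta$ for all $i$. An arbitrary fixed hospital $a$ owns the altruist.

A \emph{matching} consists of node-disjoint cycles in $V$ with at most $L$ nodes each and one \emph{chain}, which is a possibly trivial path from $\alpha$ that avoids the cycles. For $L=1$, there is only the chain. We identify a matching $M$ with the set of nodes of $V$ that it covers, and call $|M|$ its \emph{welfare}. A \emph{stage} of $M$ is the set of nodes on its cycles together with an initial part of its chain, which may be empty or complete. Our benchmark $\opt$ is the maximum welfare of a matching in the base graph. We write $f(S)=\sum_{v\in S}f(v)$ and $x^+=\max\{x,0\}$.

The mechanism sees the list of hospitals, the altruist and its owner, and the reported nodes with their owners and edges. It does not know $n$, the shares, or which edges are random. A \emph{manipulation} by hospital $i$, while all others are truthful, has two steps.
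\begin{enumerate}
\item It reports a set $R_i\subseteq V_i$, and may also hide edges incident to $V_i$. As in~\cite{BG21}, the altruist is always reported.
\item After seeing the matching $M$, it picks a stage $K$ and stops the chain there. It then covers nodes of $V_i\setminus K$ by disjoint cycles of at most $L$ nodes and, if it owns the altruist or a node of the chain, one path. All of these lie in $G[V_i\setminus K]$.
\end{enumerate}
Its utility is $|K\cap V_i|$ plus the number of nodes it covers in the second step. The path may start anywhere, so this includes every matching-time manipulation of~\cite{BG21}. It also includes leaving the exchange altogether.

Let $M$ be the outcome under truthful reports. We seek the following properties.
\begin{description}
\item[$\varepsilon$-efficiency:] $|M|\ge\opt-\varepsilon n$.
\item[$\varepsilon$-incentive compatibility:] No hospital $i$ has a manipulation with utility above $|M\cap V_i|+\varepsilon p_in$.
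\end{description}
For a randomized mechanism, we evaluate both properties with the coins fixed. A manipulating hospital may therefore know the graph, the ownership, and the coins.

\section{Lower Bounds}
\label{sec:lower}
We first check that small hospitals and only one kind of randomness are not enough. Both examples adapt known constructions, and both hold with high probability for every matching at once.

\subsection{Random Ownership Alone}
The first example is in the spirit of the impossibility for long chains in~\cite{BCH+17}.

\begin{proposition}
Suppose that there are no random edges inside $V$ and that there are $k\ge20$ hospitals with equal shares. There are arbitrarily large base graphs on which, with high probability, every matching either has welfare at most $\opt-n/20$ or lets hospital $a$ gain $p_an/3$ by leaving.
\end{proposition}
\begin{proof}
Take a path on $n/10$ nodes and, separately, $0.9n/k$ layers of $k$ nodes, with all edges from each layer to all later layers. Give the altruist an edge to every node. Then $\opt=n/10$, and there are no cycles. Each layer contains a node of $a$ with probability at least $1-1/e$. So, with high probability, $a$ has an internal chain with $n/(2k)$ nodes but owns at most $0.11n/k$ nodes of the path. A chain in the path thus lets $a$ gain $n/(3k)$, and a chain in the layers has welfare at most $n/k\le n/20$.
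\end{proof}

\subsection{Random Edges Alone}
Blum and G\"olz~\cite{BG21} prove an impossibility for chains and two hospitals. For many small hospitals, we can use a gadget of Ashlagi and Roth~\cite{AR14}.

\begin{proposition}
Let $L=3$ and $\gamma\le1/1000$, and let ownership be adversarial. For every $k$, there are arbitrarily large instances with all $|V_i|\le n/k$ in which, with high probability, every matching either has welfare at most $\opt-n/7$ or lets some hospital $i$ gain $|V_i|/10$ by leaving.
\end{proposition}
\begin{proof}
A gadget consists of three 3-cycles on seven nodes, where the middle cycle shares one node with each of the two disjoint outer cycles. Take $m=n/7$ gadgets and an isolated altruist, so that $\opt=6m$. Divide the middle cycles evenly among $k$ hospitals and the remaining nodes among $k$ others.

With high probability, there are at most $2\gamma n$ random edges inside $V$. Then the random edges used by a matching touch at most $4\gamma n+1\le m/30$ gadgets. If no hospital gains a tenth of its size by leaving, at least $2.7m$ middle nodes are matched, so at least $0.7m$ gadgets have all three middle nodes matched. At least $2m/3$ of these gadgets are untouched and have welfare three. The total welfare is therefore at most $2m+7m/3<5m$.
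\end{proof}

\section{A Simple Mechanism for Given Prices}
\label{sec:simple}
In this section, the prices are given in advance. Fix $\eta\in(0,1/9]$ and integers $\ell\ge\max\{L,2\}$ and $D\ge1$. Let $U\subseteq V$ be the set of nodes in the market. A \emph{price list} consists of prices $z\colon U\to[0,\ell]$ and an allowance $c\in[0,1]$. Node $v$ is worth $y(v)=z(v)+c$ points. A good price list must be both affordable and high enough.

\paragraph{Affordability.} Some matching should serve about $y(U)$ nodes, without the market as a whole running a deficit at any stage. We measure the failure of this by
\[
\err_U(z,c)=\min_M\ \max\Big\{0,\ \ y(U)-|M|,\ \ \max_{K\text{ stage of }M}\big(|K|-z(K)-c|U|\big)\Big\},
\]
where $M$ ranges over the matchings in $G[U\cup\{\alpha\}]$.

\paragraph{High enough prices.} A \emph{piece} is the node set of a cycle with at most $L$ nodes, or of a path with exactly $\ell$ nodes, in $G[V]$. A function $z^\circ\colon U\to[0,\ell]$ is a \emph{$D$-cover} of $U$ if there is a loopless digraph $X$ on $U$, with outdegrees at most $D$, such that
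\[
z^\circ(C)\ge|C|\qquad\text{for every piece $C\subseteq U$ that spans no arc of $X$.}
\]
Here a set \emph{spans} an arc if it contains both endpoints. The arcs of $X$ need not be edges of $G$. They mark exceptions, which are harmless because a small hospital rarely owns both ends of an arc. Let
\[
\viol_U(z)=\min_{z^\circ\text{ a $D$-cover of }U}\ \sum_{v\in U}\big(z^\circ(v)-z(v)\big)^+ .
\]

Hospital $i$ \emph{passes the audit} for a matching if every stage $K$ satisfies
\begin{equation}
\label{eq:audit}
|K\cap R_i|\le z(K\cap R_i)+(c+9\eta)\,|R_i| .
\end{equation}

\begin{mechanism}[Points mechanism]
\label{mech:simple}
The input is a reported graph and a price list.
\begin{enumerate}
\item Find a matching $M$ that attains $\err$ on the reported graph, breaking ties without reference to ownership.
\item While some hospital fails the audit, delete all cycles that contain one of its nodes, and cut the chain before its first node.
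\item Return the remaining matching.
\end{enumerate}
\end{mechanism}

A hospital with no matched nodes passes, so the loop terminates, and every hospital passes at the end.

For the next two lemmas, fix $G$, a set $U$ with $|U|\ge n/2$, and a price list. Let $V_i\subseteq U$ contain each node independently with probability $q$, and put $\kappa=\eta^2/(3(\ell+2)^2)$. By Bernstein's inequality, each fixed $f\colon U\to[-\ell-2,\ell+2]$ satisfies
\begin{equation}
\label{eq:bernstein}
\Pr\big[\,|f(V_i)-qf(U)|>\eta q|U|\,\big]\le2e^{-\kappa q|U|}.
\end{equation}

\begin{lemma}
\label{lem:truthful}
Suppose that $\err_U(z,c)\le4\eta n$, and let $M$ be the matching found in step~1 under truthful reports. Except with probability $2(n+2)e^{-\kappa q|U|}$, hospital $i$ passes the audit for $M$, and $|M\cap V_i|\ge q\,(y(U)-5\eta n)$.
\end{lemma}
\begin{proof}
For each of the at most $n+1$ stages $K$, let $f_K(v)=\mathbf 1_K(v)(1-z(v))-c-9\eta$. Then $f_K(U)\le4\eta n-9\eta|U|\le-\eta|U|$. Outside the event in~\eqref{eq:bernstein}, it follows that $f_K(V_i)\le0$, which is~\eqref{eq:audit}. For the second claim, apply~\eqref{eq:bernstein} to $\mathbf 1_M$ and use $|M|\ge y(U)-4\eta n$.
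\end{proof}

Now fix a cover $z^\circ$ attaining $\viol_U(z)$, with its digraph $X$, and let $g=\max\{z,z^\circ\}+c+9\eta$. Call the price list \emph{typical} for $i$ if $g(V_i)\le qg(U)+\eta q|U|$ and $V_i$ spans fewer than $\eta q|U|/\ell$ pairwise disjoint arcs of $X$.

\begin{lemma}
\label{lem:manipulation}
Suppose that $q\le\eta/(e^2D\ell)$. Then the price list is typical for $i$ except with probability $3e^{-\kappa q|U|}$. If it is typical, then every manipulation by $i$ in which the returned matching satisfies~\eqref{eq:audit} has utility at most
\[
q\,\big(y(U)+\viol_U(z)+11\eta n\big)+\ell .
\]
\end{lemma}
\begin{proof}
The first condition of typicality is covered by~\eqref{eq:bernstein}. For the second, let $k=\lceil\eta q|U|/\ell\rceil$. The probability that $V_i$ spans $k$ disjoint arcs is at most
\[
\binom{D|U|}{k}q^{2k}\le\Big(\frac{eD\ell q}{\eta}\Big)^k\le e^{-k}\le e^{-\kappa q|U|}.
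\]

Consider a manipulation that stops at stage $K$. Cut the hospital's internal path into paths of $\ell$ nodes, discarding fewer than $\ell$ nodes. Together with its internal cycles, this gives disjoint pieces in $V_i\setminus K$. Those that span an arc of $X$ have at most $\eta q|U|$ nodes in total. The others have at most $z^\circ(V_i\setminus K)$ nodes in total. Adding~\eqref{eq:audit}, the utility is at most
\[
z(K\cap V_i)+(c+9\eta)|V_i|+z^\circ(V_i\setminus K)+\eta q|U|+\ell\ \le\ g(V_i)+\eta q|U|+\ell .
\]
The claim follows from typicality and $g(U)=y(U)+\viol_U(z)+9\eta|U|$.
\end{proof}

When $\err$ and $\viol$ are small, the two lemmas nearly match: truthfulness yields about $q\,y(U)$, and nothing yields much more. Lemma~\ref{lem:manipulation} does not depend on how the matching was selected. So steering the matching is useless, and only the price list needs protection.

\section{Incentive Compatibility with Near-Optimal Welfare}
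\label{sec:main}

\subsection{Choosing the Prices: Desiderata and Changes}
The constants $\zeta$, $\tau$, $\beta$, and $J$ used here are fixed in Section~\ref{sec:result}.

\paragraph{Prices for unseen nodes.} We set aside a small random \emph{panel} of hospitals. Let $T$ be their reported nodes, and let $U$ be the other reported nodes. Let $\Lambda=\{0,\zeta/\ell,2\zeta/\ell,\dots,\ell\}$. A labeling $\lambda\colon T\to\Lambda$ defines the prices
\begin{equation}
\label{eq:prices}
z_\lambda(v)=\max\Big(\{0\}\cup\big\{\,|C|-\lambda(C\setminus\{v\})\ :\ C\text{ a piece},\ v\in C,\ C\setminus\{v\}\subseteq T\,\big\}\Big).
\end{equation}
This is the most that $v$ could earn in one exchange by hiring panel nodes at their labels. It depends only on $G[T\cup\{v\}]$, and it is defined whether or not $v$ is reported. A \emph{candidate} is a pair $b=(\lambda,c)$ with $c\in\{0,\zeta,2\zeta,\dots,1\}$. It stands for the price list $(z_\lambda,c)$, whose points we denote by $y_b$.

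\paragraph{Low sensitivity.} Hiding one node can destroy a long chain, so $\err$ is too sensitive to serve as a score. We replace it by
\[
\rob_U(b)=\max_{Z\subseteq U}\big(\err_{U\setminus Z}(z_\lambda,c)-\ell|Z|\big),
\]
which is at least $\err_U(z_\lambda,c)$. For a weight $A\ge1$, define
\[
\pen_U(b)=\rob_U(b)+\viol_U(z_\lambda),\qquad \score_U(b)=y_b(U)-A\cdot\pen_U(b).
\]

\paragraph{Equally generous candidates.} Two candidates could have similar scores although one offers many more points, at a higher penalty. Hospitals would then try to bring about the more generous one. We will see that drawing $A$ at random makes this situation unlikely.

\begin{mechanism}[Points mechanism with learned prices]
\label{mech:main}
The input is the reported graph.
\begin{enumerate}
\item Put each hospital other than $a$ on the panel independently with probability $\tau$. Give each panel hospital a largest internal cycle packing of its report.
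\item Draw $A$ uniformly from $\{2,4,\dots,2^J\}$. For each candidate $b$, draw an independent exponential variable $E_b$ with mean one.
\item Select the candidate that maximizes the \emph{noisy score} $\score_U(b)+E_b/\beta$.
\item Run Mechanism~\ref{mech:simple} on $U$ with this price list, and return its matching together with the cycles from step~1.
\end{enumerate}
\end{mechanism}

\subsection{Main Result}
\label{sec:result}

\begin{theorem}
\label{thm:main}
For every $L\ge1$ and $\gamma,\varepsilon\in(0,1)$, there are $\delta>0$, $n_0$, and parameters for Mechanism~\ref{mech:main} such that the following holds. For every base graph with $n\ge n_0$ nodes and all $\delta$-small shares, the mechanism is both $\varepsilon$-efficient and $\varepsilon$-incentive compatible with probability at least $1-\varepsilon$ over the random edges, the ownership, and its coins.
\end{theorem}

We choose the constants in the following order:
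\begin{gather*}
\eta=\varepsilon/51,\qquad J=\lceil2/\eta^2\rceil,\qquad \zeta=1/\lceil30\cdot2^J/\eta^2\rceil,\\
\ell_0=\max\{L,\lceil2/(\gamma\zeta^4)\rceil\},\qquad \ell_j=\ell_0\zeta^{-j},\qquad \ell=\ell_{1/\zeta},\\
\Gamma=3(\ell+1)2^J,\qquad \beta=\frac{\kappa}{16\Gamma},\qquad \tau=\min\Big\{\frac{\zeta}{3(\ell+1)},\ \frac{\beta\eta}{12\ln|\Lambda|}\Big\}.
\end{gather*}
Next, $D$ is given by Lemma~\ref{lem:existence} below, and finally
\[
\delta=\min\Big\{\frac{\eta}{2e^2D\ell},\ \frac{\eta}{32\Gamma},\ \frac{\eta\tau}{7}\Big\}.
\]
Let $\pi$ denote the total share of the panel. The following structural lemma is proved in Appendix~\ref{app:existence}.

\begin{lemma}
\label{lem:existence}
There is a constant $D$, depending only on $L$, $\gamma$, and $\varepsilon$, such that the following holds for large $n$. Fix a panel with $\pi\in[\tau/2,2\tau]$, and let reports be truthful. With probability at least $1-\eta$ over $G$ and $T$, we have $|T|\le3\tau n$, and some candidate $b$ satisfies
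\[
y_b(U)\ge\opt-\eta n\qquad\text{and}\qquad\pen_U(b)\le2^{-J}\eta n .
\]
\end{lemma}

\begin{lemma}
\label{lem:sensitivity}
A manipulation by a hospital $i$ outside the panel leaves the set of candidates unchanged and changes each score by at most $2\Gamma|V_i|$.
\end{lemma}
\begin{proof}
The candidates depend only on $T$. We first show that, in any graph, deleting a set $H\subseteq U$ changes a score by at most $\Gamma|H|$.

The points $y_b(U)$ change by at most $(\ell+1)|H|$. A cover of $U$ restricts to a cover of $U\setminus H$, and a cover of $U\setminus H$ extends to $U$ by giving price $\ell$ to $H$. Hence $\viol$ changes by at most $\ell|H|$. Replacing $Z$ by $Z\cup H$ shows that $\rob_{U\setminus H}\le\rob_U+\ell|H|$. Conversely, a matching in $U\setminus(Z\cup H)$ is also a matching in $U\setminus Z$, so
\[
\err_{U\setminus Z}-\ell|Z|\le\err_{U\setminus(Z\cup H)}-\ell|Z\setminus H|+(\ell+1)|H|\le\rob_{U\setminus H}+(\ell+1)|H| .
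\]
The score thus changes by at most $(1+2A)(\ell+1)|H|\le\Gamma|H|$.

Now delete $V_i$ from the true graph and $R_i$ from the reported graph. The two results are the same graph with the same prices, and the triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All scores below refer to truthful reports. Let $S(A)$ be the largest score for weight $A$.

\emph{Conditioning.} The share $\pi$ has mean in $[0.9\tau,\tau]$ and variance at most $\tau\delta$. By Chebyshev's inequality, $\pi\in[\tau/2,2\tau]$ except with probability $7\delta/\tau\le\eta$. Except with a further probability $\eta$, the conclusion of Lemma~\ref{lem:existence} holds, and so $S(2^J)\ge\opt-2\eta n$.

The function $S$ is nonincreasing, and $S(1)\le n$ because $\pen_U(b)\ge y_b(U)-n$. The $J$ differences $S(2^{j-1})-S(2^j)$ therefore sum to at most $2n$. Except with probability $2/(\eta J)\le\eta$, the drawn weight satisfies
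\begin{equation}
\label{eq:flat}
S(A/2)\le S(A)+\eta n .
\end{equation}
There are at most $(1/\zeta+1)|\Lambda|^{3\tau n}$ candidates. By the choice of $\tau$ and a union bound, all of them have $E_b/\beta\le\eta n/2$, except with probability $o(1)$.

Condition on $G$, the panel, $T$, $A$, and the noise, and assume all these events. Write $S=S(A)\ge\opt-2\eta n$. The scores, the truthful winner, and the matching from step~1 of Mechanism~\ref{mech:simple} are now fixed. The ownership inside $U$ is still random: a hospital $i$ outside the panel owns each node of $U$ independently with probability $q_i=p_i/(1-\pi)\in[p_i,2p_i]$. Since $q_i|U|\ge(\log n)^2/2$ and there are at most $n$ hospitals, the failure probabilities below sum to $o(1)$. In particular, we may assume that $|V_i|\le2q_i|U|$ for each such $i$.

\emph{A hospital can only reach typical price lists.} Call a candidate a \emph{contender} for $i$ if its noisy score is within $8\Gamma q_i|U|$ of the largest noisy score. By Lemma~\ref{lem:sensitivity}, the candidate selected after any manipulation by $i$ is a contender. The set of contenders does not depend on the ownership inside $U$.

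To bound its size, we briefly average over the noise again. Given the noise of all other candidates, $b$ wins when $E_b$ exceeds some threshold $t$, and is a contender when $E_b\ge t-8\beta\Gamma q_i|U|$. An exponential variable satisfies $\Pr[E_b\ge t-m]\le e^m\Pr[E_b\ge t]$ for all real $t$ and all $m\ge0$. The winning probabilities sum to one, so the expected number of contenders is at most
\[
e^{8\beta\Gamma q_i|U|}=e^{\kappa q_i|U|/2}.
\]
The noise is independent of the ownership. By Lemma~\ref{lem:manipulation}, the probability that some contender is atypical for $i$ is thus at most $3e^{-\kappa q_i|U|/2}$. We may assume that this happens for no $i$.

\emph{All contenders offer about the same points.} Since $8\Gamma q_i|U|\le16\Gamma\delta n\le\eta n/2$ and the noise adds at most $\eta n/2$, each contender $b$ satisfies
\[
y_b(U)-A\pen_U(b)\ge S-\eta n .
\]
By~\eqref{eq:flat}, it also satisfies $y_b(U)-(A/2)\pen_U(b)\le S+\eta n$. Subtracting gives $A\pen_U(b)\le4\eta n$. Because its score is at most $S$, we conclude that
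\begin{equation}
\label{eq:contender}
\pen_U(b)\le4\eta n\qquad\text{and}\qquad S-\eta n\le y_b(U)\le S+4\eta n .
\end{equation}

\emph{Efficiency.} The truthful winner is a contender. By~\eqref{eq:contender} and Lemma~\ref{lem:truthful}, except with probability $o(1)$, all hospitals pass the audit and nothing is deleted. The welfare is then at least $S-5\eta n\ge\opt-7\eta n$, and each hospital $i$ outside the panel has utility at least $q_i(S-6\eta n)$.

\emph{Incentives.} Let $i$ be outside the panel, and consider any manipulation. The selected candidate is a contender, and hence typical for $i$. Hiding edges can only lower the prices~\eqref{eq:prices} of $i$'s nodes, so the returned matching satisfies~\eqref{eq:audit} for the true prices as well. By Lemma~\ref{lem:manipulation} and~\eqref{eq:contender}, the utility is at most $q_i(S+19\eta n)+\ell$. The gain is therefore at most $25\eta q_in+\ell\le51\eta p_in=\varepsilon p_in$ for large $n$.

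A panel hospital owns neither the altruist nor a node of the chain, whatever it reports. Its matched nodes always form an internal cycle packing, and truthful reporting gives it a largest one. So it cannot gain at all.

The total probability of the excluded events is at most $3\eta+o(1)\le\varepsilon$.
\end{proof}

\section{Alternative Modeling Assumptions}
\label{sec:alternatives}

\paragraph{Asymptotic guarantees.} Suppose that all shares lie between $(\log n)^2/n$ and some $\delta_n\to0$. Theorem~\ref{thm:main} then allows $\varepsilon$ and $\gamma$ to tend to zero sufficiently slowly, so that only $o(n)$ random edges are added. If $\opt=\Omega(n)$, each hospital outside the panel has truthful utility $\Omega(p_in)$. With high probability, the welfare is then at least $(1-o(1))\opt$, and no manipulation raises a hospital's utility by more than a factor $1+o(1)$. These are the multiplicative notions of~\cite{BG21}.

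\paragraph{Cycles only.} If there is no altruist, remove paths from the definitions of pieces and packings. There is then nothing to stitch, and the proof goes through without random edges. So, for small shares, the model of Blum et al.~\cite{BCH+17} itself admits near-optimal welfare with approximate incentive compatibility for every cycle cap.

\paragraph{Random edges in the benchmark.} For any fixed $\theta\in(0,1)$, the random edges can be exposed in two independent rounds, the second with parameter $\theta\gamma$. Treating the first round as part of the base graph, we can compete with the optimum after all but roughly a $\theta$ fraction of the random edges have been added. We do not know whether this last fraction can be included too.

\section{Discussion}
\label{sec:discussion}
When many small hospitals draw their patients from one population, a points system can reconcile their incentives with nearly optimal welfare. This holds for cycles of any bounded length together with an unbounded chain, and it requires nothing of the graph beyond a few random edges.

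The result has clear limits. Truthfulness is an approximate ex-post equilibrium rather than a dominant strategy, and cycles are binding once they are announced. The mechanism takes exponential time, the panel hospitals receive only their internal matches, and our $\delta$ is far too small to say anything about real market sizes. It remains open whether $\delta$ can be polynomial in $\varepsilon$, whether large hospitals can be accommodated, and whether edge probabilities as low as those in~\cite{BG21} suffice. For hospitals with systematically different patients, Section~\ref{sec:lower} shows that a weaker benchmark is needed, and finding the right one is a natural next step.

\begin{thebibliography}{99}
\small
\bibitem{AAA+19} N.~Agarwal, I.~Ashlagi, E.~Azevedo, C.~R.~Featherstone, and \"O.~Karaduman. Market failure in kidney exchange. \emph{American Economic Review} 109(11), 2019.
\bibitem{AFKP15} I.~Ashlagi, F.~Fischer, I.~A.~Kash, and A.~D.~Procaccia. Mix and match: A strategyproof mechanism for multi-hospital kidney exchange. \emph{Games and Economic Behavior} 91, 2015.
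\bibitem{AR14} I.~Ashlagi and A.~E.~Roth. Free riding and participation in large scale, multi-hospital kidney exchange. \emph{Theoretical Economics} 9, 2014.
\bibitem{BBHM08} M.-F.~Balcan, A.~Blum, J.~D.~Hartline, and Y.~Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{Journal of Computer and System Sciences} 74, 2008.
\bibitem{BMS15} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{Journal of the AMS} 28, 2015.
\bibitem{BKS12} I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov. Long cycles in subgraphs of (pseudo)random directed graphs. arXiv:1009.3721, 2010.
\bibitem{BCH+17} A.~Blum, I.~Caragiannis, N.~Haghtalab, A.~D.~Procaccia, E.~B.~Procaccia, and R.~Vaish. Opting into optimal matchings. In \emph{SODA}, 2017.
\bibitem{BG21} A.~Blum and P.~G\"olz. Incentive-compatible kidney exchange in a slightly semi-random model. In \emph{EC}, 2021.
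\bibitem{CFP15} I.~Caragiannis, A.~Filos-Ratsikas, and A.~D.~Procaccia. An improved 2-agent kidney exchange mechanism. \emph{Theoretical Computer Science} 589, 2015.
\bibitem{CN26} G.~Cs\'aji and T.~Nguyen. Core-stable kidney exchange via altruistic donors. arXiv:2602.10725, 2026.
\bibitem{DFH+15} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Preserving statistical validity in adaptive data analysis. In \emph{STOC}, 2015.
\bibitem{Kahn96} J.~Kahn. Asymptotically good list-colorings. \emph{Journal of Combinatorial Theory, Series A} 73, 1996.
\bibitem{KKK+21} D.~Y.~Kang, T.~Kelly, D.~K\"uhn, A.~Methuku, and D.~Osthus. Graph and hypergraph colouring via nibble methods: A survey. arXiv:2106.13733, 2021.
\bibitem{KMRR14} S.~Kannan, J.~Morgenstern, R.~Rogers, and A.~Roth. Private Pareto optimal exchange. arXiv:1407.2641, 2014.
\bibitem{KNRS13} S.~P.~Kasiviswanathan, K.~Nissim, S.~Raskhodnikova, and A.~Smith. Analyzing graphs with node differential privacy. In \emph{TCC}, 2013.
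\bibitem{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.
\bibitem{ST15} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Inventiones Mathematicae} 201, 2015.
\bibitem{TP15} P.~Toulis and D.~C.~Parkes. Design and analysis of multi-hospital kidney exchange mechanisms using random graphs. \emph{Games and Economic Behavior} 91, 2015.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:existence}: A Good Candidate Exists}
\label{app:existence}
We construct a near-optimal matching that survives deletions, find prices that support it, and compress these prices into labels on $T$.

For $0\le j\le1/\zeta$, let $W_j$ be the largest number of nodes of $V$ covered in the base graph by disjoint cycles of at most $L$ nodes and paths of exactly $\ell_j$ nodes. Cutting paths shows that
\[
n\ge W_0\ge W_1\ge\dots\ge W_{1/\zeta}\ge\opt-\ell .
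\]
Fix $j<1/\zeta$ with $W_j-W_{j+1}\le\zeta n$. Put $r=\ell_j$, $h=\ell_{j+1}=r/\zeta$, and $W=W_{j+1}$. Fix a packing that attains $W$, and call its paths \emph{long}.

We partition $V$ into \emph{blocks}. Each cycle of the packing is a block, each long path is cut into $1/\zeta$ consecutive blocks of $r$ nodes, and each uncovered node is a block by itself. Let $w(P)=0$ for the singleton blocks and $w(P)=|P|$ for the others, so that $\sum_Pw(P)=W$. All these choices depend only on the base graph.

\subsection{Robust Stitching}
\begin{lemma}
\label{lem:stitch}
With high probability, for every $Z\subseteq V$ there is a matching $M$ in $G$ that avoids $Z$, has $|M|\ge W-6\zeta n-\ell|Z|$, and each of whose stages is a union of non-singleton blocks and at most $3\zeta n$ further nodes.
\end{lemma}
\begin{proof}
Draw an arrow from one long path to another if a random edge leads from the last block of the first to the first block of the second. Draw an arrow from $\alpha$ to a long path if a random edge leads from $\alpha$ to its first block. Let $k=\lceil\zeta n/h\rceil$, so that $rk\ge\zeta^2n$.

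Given two disjoint sets of $k$ long paths, there is no arrow from the first to the second with probability at most $e^{-\gamma r^2k^2/n}\le e^{-\gamma\zeta^4n}$. A given set of $k$ long paths receives no arrow from $\alpha$ with probability at most $e^{-\gamma rk}\le e^{-\gamma\zeta^4n}$. There are at most $4^{n/h}$ choices in each case, and $h\ge2/(\gamma\zeta^4)$. So, with high probability, neither event occurs for any choice.

Given $Z$, discard the cycles and long paths that meet it, which loses at most $\ell|Z|$ nodes. Following~\cite{BKS12}, run a depth-first search along the arrows among the remaining long paths. At some moment, equally many of them are finished and unvisited. No arrow leads from a finished path to an unvisited one, so both numbers are below $k$. The search stack at that moment is a sequence, joined by arrows, that contains all but at most $2k$ of the remaining long paths. One of its first $k$ members receives an arrow from $\alpha$, and we start the chain there. If the sequence has fewer than $k$ members, we use the trivial chain.

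The chain omits at most $3k$ of the remaining long paths. In the others, it skips only nodes of first and last blocks, and these blocks contain at most $2\zeta n$ nodes in total. With the remaining cycles, we obtain a matching of size at least $W-\ell|Z|-3kh-2\zeta n\ge W-6\zeta n-\ell|Z|$. A stage contains a block only partially if it is a first block, a last block, or the block where the stage ends. This accounts for at most $2\zeta n+r\le3\zeta n$ nodes.
\end{proof}

\subsection{Supporting Prices}
We use the following theorem of Kahn~\cite{Kahn96}; see~\cite[Section~2.1]{KKK+21} for this formulation, which permits repeated edges.

\begin{theorem}[Kahn]
\label{thm:kahn}
For all $r$ and $\zeta>0$, there is $\varphi_0>0$ with the following property. Suppose that a hypergraph has edges of size at most $r$, that every node lies in at most $N$ edges, and that every two nodes lie in at most $\varphi_0N$ common edges. Then its edges can be partitioned into at most $(1+\zeta)N$ families of disjoint edges.
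\end{theorem}

Given weights $x_C\ge0$ on sets of size at most $r$, the \emph{load} of a node or pair is the total weight of the sets containing it. If node loads are at most $1$ and pair loads are at most $\varphi_0$, then some disjoint sets of positive weight cover at least
\begin{equation}
\label{eq:rounding}
\frac1{1+\zeta}\sum_C|C|x_C\ \ge\ \sum_C|C|x_C-\zeta n
\end{equation}
nodes. To see this, apply Theorem~\ref{thm:kahn} to $\lfloor Nx_C\rfloor$ copies of each set, take the family that covers the most nodes, and let $N\to\infty$.

\begin{lemma}
\label{lem:prices}
There is a constant $D_0$ such that, if there are at most $2n$ random edges inside $V$, then $V$ has a $D_0$-cover $z^*$ with $\sum_P(z^*(P)-w(P))^+\le6\zeta n$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ consist of the node sets of base-graph cycles with at most $L$ nodes and base-graph paths with $r$ nodes in $V$ that meet every block at most once. Choose $\varphi>0$ with $\varphi\zeta^{-r}\le\varphi_0$ and $r^2\zeta^{-r}\sqrt\varphi\le\zeta$. Consider the following linear program, in which $f_P$ is the extent to which block $P$ is given up:
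\begin{align*}
\text{maximize}\quad&\sum_{C\in\mathcal F}|C|x_C-\sum_Pw(P)f_P\\
\text{subject to}\quad&\sum_{C\ni v}x_C\le f_P\quad\text{for all blocks $P$ and }v\in P,\\
&\sum_{C\supseteq\{u,v\}}x_C\le\varphi\quad\text{for all }u\ne v,\qquad\quad x\ge0,\quad0\le f\le1 .
\end{align*}

\emph{The value is at most $4\zeta n$.} Take a feasible $(x,f)$. Release each block $P$ independently with probability $g_P=\max\{f_P,\zeta\}$. If all blocks that meet $C$ are released, set $x'_C=x_C/\prod_{P\cap C\ne\emptyset}g_P$, and otherwise set $x'_C=0$. Then $\mathbb E[x'_C]=x_C$ and $x'_C\le\zeta^{-r}x_C$, so the pair loads of $x'$ are at most $\varphi_0$.

Fix $v\in P$, and condition on $P$ being released. The $x'$-load of $v$ has mean $\sum_{C\ni v}x_C/g_P\le1$. Its terms $x'_C$ and $x'_{C'}$ are independent unless $C$ and $C'$ meet a common block other than $P$. For fixed $C$, such a $C'$ contains $v$ and one of at most $r^2$ other nodes, so these sets have total $x$-weight at most $r^2\varphi$. The variance of the load is therefore at most $\zeta^{-2r}r^2\varphi$, and its expected excess over $1$ is at most $r\zeta^{-r}\sqrt\varphi\le\zeta/r$.

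Reduce $x'$ until no node load exceeds $1$. The weight removed is at most the total excess, so $\sum_C|C|x'_C$ drops by at most $\zeta n$ in expectation. Round the result by~\eqref{eq:rounding}, and add the non-singleton blocks that were not released. Since $g_P\le f_P+\zeta$, we obtain disjoint cycles and $r$-node paths in the base graph whose expected total size is at least
\[
W-\sum_Pw(P)f_P+\sum_C|C|x_C-3\zeta n .
\]
This is at most $W_j\le W+\zeta n$, which proves the claim.

\emph{From the dual to a cover.} By duality, there are nonnegative node prices $z$ and pair prices $\mu$ such that
\[
z(C)+\sum_{\{u,v\}\subseteq C}\mu_{uv}\ge|C|\quad\text{for all }C\in\mathcal F,
\qquad
\sum_P\big(z(P)-w(P)\big)^++\varphi\sum_{\{u,v\}}\mu_{uv}\le4\zeta n .
\]
Call a pair \emph{exceptional} if it lies within a block, has $\mu_{uv}>\zeta/r$, or is joined by a random edge. There are at most $D'n$ exceptional pairs, where $D'=r+4r/\varphi+2$. Let $D_0$ be an integer that is at least $2D'r/\zeta$ for each of the finitely many possible values of $r$. Call a node \emph{heavy} if it lies in more than $D_0$ exceptional pairs. There are at most $\zeta n/r$ heavy nodes.

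Set $z^*=r$ on heavy nodes and $z^*=\min\{r,z+\zeta\}$ elsewhere. The prices increase by at most $2\zeta n$ in total, which gives the stated inequality. Let $X$ contain an arc for each exceptional pair of non-heavy nodes. Its outdegrees are at most $D_0$.

Consider a piece that spans no arc of $X$. If it is a path, cut it into parts of $r$ nodes, which is possible because $r$ divides $\ell$. A cycle is a single part. It suffices to show that $z^*(C)\ge|C|$ for each part $C$. This is clear if some node of $C$ has price $r$. Otherwise, $C$ has no heavy node and hence no exceptional pair. So $C\in\mathcal F$, its pair prices sum to at most $\zeta|C|$, and $z^*(C)=z(C)+\zeta|C|\ge|C|$.
\end{proof}

\subsection{Compressing the Prices}
In the next lemma, we apply~\eqref{eq:prices} to all $v\in V$, and $\|\cdot\|_1$ sums absolute values over $V$.

\begin{lemma}
\label{lem:compress}
There is a constant $D$, depending only on $D_0$, $\ell$, $\zeta$, and $\tau$, with the following property. Fix $G$ and a $D_0$-cover $z^*$ of $V$, and let $T$ contain each node independently with probability $\pi\ge\tau/2$. Then there is a $D$-cover $z\le z^*$ of $V$ such that
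\[
\mathbb E\Big[\min_{\lambda\colon T\to\Lambda}\|z_\lambda-z\|_1\Big]\le4\zeta n .
\]
\end{lemma}
\begin{proof}
The idea is to lower the prices until almost every price is witnessed by so many disjoint exchanges that a sample contains one of them. For $t\ge0$, define
\[
\sigma_t=\min\Big\{\frac\tau2,\ \frac{\zeta}{\ell(\ell+2)D_t}\Big\},\qquad
N_t=\big\lceil\sigma_t^{-\ell}\ln(\ell/\zeta)\big\rceil,\qquad
D_{t+1}=D_t+\ell N_t,
\]
and let $D=D_{\ell^2/\zeta}$.

\emph{Lowering the prices.} In round $t$, we have a $D_t$-cover $z\le z^*$ with digraph $X$, starting from $z^*$ in round $0$. Call a piece \emph{free} if it spans no arc of $X$. The \emph{bid} of a piece $C$ for a node $v\in C$ is $|C|-z(C\setminus\{v\})$. A \emph{sunflower at $v$} is a family of free pieces that contain $v$ and are otherwise disjoint. Let $F(v)$ be the largest $\theta\ge0$ such that some sunflower at $v$ has $N_t$ members, all bidding at least $\theta$. If there is no such $\theta$, let $F(v)=0$. Since $z$ is a cover, $F\le z$. We stop if $z(V)-F(V)\le\zeta n$.

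Otherwise, take for each $v$ a maximal sunflower whose members bid more than $F(v)$. It has fewer than $N_t$ members. Add arcs from $v$ to all other nodes of these members. The outdegrees are now at most $D_{t+1}$. Let $C$ be a piece that is still free. By maximality, $C$ bids at most $F(v)$ for each $v\in C$, which means that
\[
z(v)-F(v)\le z(C)-|C|\qquad\text{for all }v\in C .
\]
Summing over the at most $\ell$ nodes of $C$ shows that $z'=z-(z-F)/\ell$ satisfies $z'(C)\ge|C|$. So $z'$ is a $D_{t+1}$-cover with $0\le z'\le z$, and we continue with it. Each round lowers the total price by more than $\zeta n/\ell$, and the total starts at no more than $\ell n$. We therefore stop in some round $t\le\ell^2/\zeta$.

\emph{Sampling the labels.} Let $z$, $X$, and $F$ belong to this last round, and write $\sigma=\sigma_t$. Keep each node of $T$ independently with probability $\sigma/\pi$. The resulting set $T'$ contains each node of $V$ independently with probability $\sigma$. Let $T''$ consist of the nodes of $T'$ that have no $X$-outneighbor in $T'$, so that $T''$ spans no arc. On $T''$, let $\lambda$ be $z$ rounded up to $\Lambda$. On the rest of $T$, let $\lambda=\ell$.

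A piece $C$ contributes a positive value to $z_\lambda(v)$ only if $C\setminus\{v\}\subseteq T''$. If $v$ has no $X$-neighbor in $T'$ in either direction, such a piece is free, and so $z_\lambda(v)\le z(v)$. The expected number of nodes that do have such a neighbor is at most $2\sigma D_tn$.

For the other direction, suppose that $F(v)>0$. Take a sunflower attaining $F(v)$, remove $v$ from its members, and order the resulting $N_t$ disjoint sets. Except with probability $(1-\sigma^\ell)^{N_t}\le\zeta/\ell$, one of them lies in $T'$. Condition on $Q$ being the first one that does. The nodes of $Q$ have at most $\ell D_t$ outneighbors, all outside $Q$. Each of these lies in $T'$ with conditional probability at most $\sigma$, because outside $Q$ we have only conditioned on some disjoint sets not being contained in $T'$. Thus $Q\subseteq T''$ except with probability $\sigma\ell D_t$, and in that case $z_\lambda(v)\ge F(v)-\zeta$. This inequality is trivial if $F(v)=0$.

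Altogether, $F(v)-\zeta\le z_\lambda(v)\le z(v)$ holds for all but an expected $n(\zeta/\ell+\sigma D_t(\ell+2))\le2\zeta n/\ell$ nodes. Each remaining node contributes at most $\ell$ to the distance. Hence
\[
\mathbb E\|z_\lambda-z\|_1\le z(V)-F(V)+\zeta n+2\zeta n\le4\zeta n.\qedhere
\]
\end{proof}

\subsection{Assembling the Candidate}
\begin{proof}[Proof of Lemma~\ref{lem:existence}]
Given the panel, $T$ contains each node independently with probability $\pi$, and it is independent of $G$. With high probability, the conclusion of Lemma~\ref{lem:stitch} holds, there are at most $2n$ random edges inside $V$, and $|T|\le3\tau n$. The last bound implies $(\ell+1)|T|\le\zeta n$. Take $z^*$ from Lemma~\ref{lem:prices}, and take $z$ and $D$ from Lemma~\ref{lem:compress}. By Markov's inequality, except with probability $\eta/2$, some labeling $\lambda$ has
\[
\rho:=\|z_\lambda-z\|_1\le8\zeta n/\eta .
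\]
All these events hold together with probability at least $1-\eta$.

Let $c$ be $\frac1n\sum_P(w(P)-z_\lambda(P))^+$, rounded up to a multiple of $\zeta$, and let $b=(\lambda,c)$. Before rounding, the total number of points on $V$ is
\[
\sum_P\max\{w(P),z_\lambda(P)\}=W+\sum_P\big(z_\lambda(P)-w(P)\big)^+ .
\]
Since $z\le z^*$, Lemma~\ref{lem:prices} bounds the last sum by $6\zeta n+\rho$. Therefore
\[
W\le y_b(V)\le W+7\zeta n+\rho .
\]
In particular, $y_b(U)\ge W-(\ell+1)|T|\ge\opt-\ell-\zeta n\ge\opt-\eta n$.

It remains to bound the penalty. The restriction of $z$ to $U$ is a $D$-cover, so $\viol_U(z_\lambda)\le\rho$. For $Z\subseteq U$, let $M$ be the matching that Lemma~\ref{lem:stitch} provides for $T\cup Z$. Then $|M|\ge W-7\zeta n-\ell|Z|$, and so
\[
y_b(U\setminus Z)-|M|\le14\zeta n+\rho+\ell|Z| .
\]
Each stage $K$ of $M$ consists of non-singleton blocks and at most $3\zeta n$ further nodes. By the choice of $c$, it satisfies $|K|-z_\lambda(K)\le cn+3\zeta n$, and hence
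\[
|K|-z_\lambda(K)-c|U\setminus Z|\le3\zeta n+|T|+|Z|\le4\zeta n+|Z| .
\]
Thus $\rob_U(b)\le14\zeta n+\rho$, and
\[
\pen_U(b)\le14\zeta n+2\rho\le30\zeta n/\eta\le2^{-J}\eta n.\qedhere
\]
\end{proof}

\end{document}
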